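\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\hm}{\mathcal H_g(\mu)}
\newcommand{\chia}{\chi_a}
\newcommand{\HH}{\mathrm H}
\newcommand{\mH}{\mathsf H}
\newcommand{\mR}{\mathsf R}

\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[Relative periods of meromorphic differentials]{Relative period realization of meromorphic differentials and along isoperiodic leaves}
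\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the relative period representations realized by meromorphic differentials in each connected component of a stratum, outside an explicit range in which the question is equivalent to the Hurwitz existence problem for the sphere. This addresses a problem raised by Chen and Faraco. The main step applies to holomorphic and meromorphic differentials alike: above an explicit degree, the relative periods can be prescribed arbitrarily on every single leaf of the isoperiodic foliation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Let $\mu=(a_1,\dots,a_n;-b_1,\dots,-b_r)$ be a signature of abelian differentials of genus $g$, with $a_i\ge0$, $b_j\ge 1$ and $n\ge2$. Marked points count as zeros of order zero, and $r=0$ is the holomorphic case. Fix a closed oriented surface $S$ of genus $g$ with disjoint subsets $Z=\{z_1,\dots,z_n\}$ and $P=\{q_1,\dots,q_r\}$, and let $\gamma_j$ be a small positive loop around $q_j$. A \textit{relative period representation} is a homomorphism
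\begin{equation}
\chi\colon \HH_1(S\setminus P,\,Z,\,\Z)\longrightarrow\C .
\end{equation}
Its restriction $\chia$ to $\HH_1(S\setminus P,\Z)$ is the \textit{absolute period representation}, and we write $\Gamma$ for the image of $\chia$. We ask when $\chi$ is given by integrating a differential that lies in a prescribed connected component of the stratum $\hm$.

\smallskip

\noindent For $\chia$ the answer is known. In the holomorphic case it goes back to Haupt \cite{Ha}, and it was refined to strata and their components by Le Fils \cite{LF22} and Bainbridge--Johnson--Judge--Park \cite{BJJP}. In the meromorphic case it is due to Gendron--Tahar \cite{GT}, Chenakkod--Faraco--Gupta \cite{CFG} and Chen--Faraco \cite{CF24}.

\smallskip

\noindent To discuss $\chi$ we need some numerical invariants. The \textit{degree} $d(\chi)$ is
\begin{itemize}
\item[(i)] $\mathrm{vol}(\chia)/\mathrm{area}(\C/\Gamma)$, if $r=0$ and $\Gamma$ is a lattice;
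\item[(ii)] $\frac12\sum_j|\chi(\gamma_j)/c|$, if $r\ge1$, all poles are simple and $\Gamma=c\Z\neq0$;
\item[(iii)] $\sum_j(b_j-1)$, if $r\ge1$ and $\Gamma=0$;
\end{itemize}
and $d(\chi)=\infty$ in all other cases. Here $\mathrm{vol}(\chia)$ is the symplectic product of $\Re\chia$ and $\Im\chia$. Put $\ell_i=a_i+1$. Call two zeros \textit{congruent} if $\chi$ maps the paths joining them into $\Gamma$, and let ${\rm m}(\chi)$ be the largest sum of the $\ell_i$ over a congruence class. Finally, let $\ell$ be the second largest of $\ell_1,\dots,\ell_n$, counted with multiplicity, and set
\begin{equation}
M=\ell_1+\dots+\ell_n,\qquad D(\mu)=2\ell\,(M-\ell).
\end{equation}
Note that $M\le D(\mu)\le M^2/2$.

\smallskip

\noindent Answering a question of Filip \cite[Question 3.1.15]{Fi}, Chen--Faraco \cite{CF25} and Le Fils \cite{LF25} settled the holomorphic case. They showed that $\chi$ is realized in any given component if and only if $\mathrm{vol}(\chia)>0$ and $d(\chi)\ge{\rm m}(\chi)$. (In \cite{CF25} the second condition is stated in \S5.1.) Chen and Faraco observed that their argument for dense and semi-dense representations tolerates poles. They posed the meromorphic case as a problem, and singled out discrete representations as the main difficulty. Our first result allows arbitrary poles and replaces the connected component by a single isoperiodic leaf.

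\begin{thma}\label{thm:A}
Let $\mu$ be any signature, holomorphic or meromorphic, and let $\chi$ be a relative period representation with $D(\mu)\le d(\chi)\le\infty$. If $(X,\omega)\in\hm$ realizes $\chia$, then some differential on the isoperiodic leaf of $(X,\omega)$ realizes $\chi$.
\end{thma}

\noindent Thus any differential with the right absolute periods can be deformed, without changing them, into one with the right relative periods. In particular, the spin parity, the rotation number and the hyperelliptic structure need no separate treatment. Together with the known results on absolute periods, this gives the following

\begin{thma}\label{thm:B}
Let $\mu$ be a meromorphic signature. Suppose that one of the following holds:
\begin{itemize}
\item[1.] $\Gamma$ is not cyclic;
\item[2.] $\Gamma$ is infinite cyclic and some pole is not simple;
\item[3.] $\Gamma$ is infinite cyclic, all poles are simple, and $d(\chi)\ge D(\mu)$.
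\end{itemize}
Then $\chi$ can be realized in any given connected component of $\hm$ if and only if $\chi(\gamma_j)\ne0$ whenever $b_j=1$.
\end{thma}

\noindent The meromorphic representations not covered by Theorem \ref{thm:B} are of type (ii) or (iii). Such a $\chi$, with $d=d(\chi)\ge {\rm m}(\chi)$, has a \textit{branch datum}, which is a list of partitions of $d$. Each congruence class contributes the partition formed by its numbers $\ell_i$, completed with ones. In type (iii) we add the partition $(b_j-1)_j$. In type (ii) we add the two partitions formed by the absolute values of the positive and of the negative numbers $\chi(\gamma_j)/c$.

\begin{thma}\label{thm:C}
Let $\chi$ be of type {\rm(ii)} or {\rm(iii)}, with $\chi(\gamma_j)\ne0$ whenever $b_j=1$. Then $\chi$ can be realized in $\hm$ if and only if $d(\chi)\ge{\rm m}(\chi)$ and its branch datum is that of a connected cover $f\colon X\to\PP$. In type {\rm(ii)} we place the last two partitions over $0$ and $\infty$ and require that $f$ is not a proper power of a meromorphic function. Every branch datum over the sphere that satisfies the Riemann--Hurwitz formula arises from a representation of type {\rm(iii)}.
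\end{thma}

\subsection{What remains open} For each meromorphic signature, Theorem \ref{thm:B} leaves only finitely many branch data undecided. We do not classify these: by Theorem \ref{thm:C}, doing so for all signatures would solve the Hurwitz existence problem. Unlike in the holomorphic case, the inequality $d(\chi)\ge{\rm m}(\chi)$ is not sufficient there, see Example \ref{ex:hurwitz}.

\smallskip

\noindent The conclusion of Theorem \ref{thm:A} fails whenever $d(\chi)<M$ and all zeros are congruent. So $D(\mu)$ is optimal up to the factor $2\ell$. It cannot be replaced by $M$, even for holomorphic differentials, see Example \ref{ex:leaf}. We do not know whether a fixed multiple of $M$ suffices.

\subsection{The strategy of the proofs} We deform a given surface by moving its zeros, so that the only obstacle is a collision between two of them. If $\Gamma$ is not discrete, it is enough to move along directions without saddle connections. This is the familiar fact that such rel flows exist for all time, see \cite{MW}. If $\Gamma$ is a lattice and there is a pole, the strip decomposition of \cite{St,Bo} supplies a whole open cone of such directions.

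\smallskip

\noindent The two remaining cases are the core of the paper. In both, $X$ is a branched cover of $\C/\Gamma$, and we must braid the branch values until the local monodromies have disjoint supports. This is an analogue for braid groups of Neumann's separation lemma for permutation groups, whose finite version also has a quadratic threshold \cite{BBMN}. In infinite degree we argue by induction on the number of infinite cycles of the monodromy around the cylinder $\C/\Gamma$. In finite degree we bound the frequency of collisions on a complete Hurwitz curve by the Hodge index theorem. For entire holomorphic strata, the frequency of collisions is measured by the Siegel--Veech constant $\ell_i\ell_j$ of \cite{CMSZ}; our estimate is an upper bound of the same shape on each individual leaf.

\subsection{Structure of the paper} In \S\ref{sec:prelim} and \S\ref{sec:surg} we fix notation and recall the movement of zeros. In \S\ref{sec:noncyclic} and \S\ref{sec:cyclic} we treat representations of infinite degree, and in \S\ref{sec:finite} those of finite degree. In \S\ref{sec:proofs} we deduce the three theorems and give the examples.

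\section{Preliminaries on translation surfaces and period representations}\label{sec:prelim}

\subsection{Markings and leaves} A \textit{marking} of $(X,\omega)\in\hm$ is an orientation-preserving homeomorphism $S\to X$ that sends $z_i$ to a zero of order $a_i$ and $q_j$ to a pole of order $b_j$. We use it to identify $S$ with $X$. We say that $(X,\omega)$ \textit{realizes} $\chi$, or $\chia$, if this homomorphism is given by integrating $\omega$ for some marking. Markings are transported along paths in $\hm$. The \textit{isoperiodic leaf} of a marked surface consists of the endpoints of the paths from it along which the absolute periods are constant. A leaf lies in one connected component of $\hm$.

\smallskip

\noindent Choose paths $\delta_i$ in $S\setminus P$ from $z_1$ to $z_i$. The \textit{position} of $\chi$ is the class of $(\chi(\delta_2),\dots,\chi(\delta_n))$ in $(\C/\Gamma)^{n-1}$. It does not depend on the paths. The position of a marked surface is that of its periods. The next lemma is the point-pushing argument of \cite[\S3.2]{LF25}.

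\begin{lem}\label{lem:push}
If a marked surface has absolute periods $\chia$ and the same position as $\chi$, then it realizes $\chi$.
\end{lem}

\begin{proof}
For $i\ge 2$ choose $c_i\in\HH_1(S\setminus P,\Z)$ with $\chi(\delta_i)-\int_{\delta_i}\omega=\chia(c_i)$. Pushing $z_i$ around a loop in the class $c_i$ acts trivially on absolute homology, adds $c_i$ to $\delta_i$, and fixes the classes of the other $\delta_j$. Compose the marking with these maps.
\end{proof}

\begin{defn}
A leaf is \textit{full} if every element of $(\C/\Gamma)^{n-1}$ is the position of one of its surfaces.
\end{defn}

\noindent By Lemma \ref{lem:push}, Theorem \ref{thm:A} says that every leaf of degree at least $D(\mu)$ is full.

\subsection{Discrete representations}\label{ssec:discrete} Suppose that $\Gamma$ is discrete and put $E=\C/\Gamma$. The flat metric on $X\setminus P$ is complete, so a primitive of $\omega$ defines a branched covering
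\[
f\colon X\setminus P\longrightarrow E .
\]
It has local degree $\ell_i$ at $z_i$ and is unramified elsewhere. The position of the surface is $(f(z_i)-f(z_1))_{i\ge2}$.

\smallskip

\noindent The degree of $f$ is $d(\chi)$. In type (i) this follows by comparing areas. In type (ii) we identify $E$ with $\C^*$ by $x\mapsto\exp(2\pi{\rm i}x/c)$; then $f$ extends to a meromorphic function of order $\chi(\gamma_j)/c$ at $q_j$. In type (iii), $f$ has a pole of order $b_j-1$ at $q_j$. Otherwise, either $\Gamma$ is a lattice and $X$ has infinite area, or $\Gamma$ is infinite cyclic and $X$ contains a Euclidean half-plane. In both cases $f$ has infinite degree.

\subsection{Absolute periods} The following result combines \cite[Theorems C and D]{CFG} with \cite[Theorem A]{CF24}. Marked points play no role in it and can be added afterwards. We use it only for Theorem \ref{thm:B}.

\begin{thm}\label{thm:abs}
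Let $r\ge1$, let $\chia\neq0$, and suppose that $\chia(\gamma_j)\neq0$ whenever $b_j=1$. If $\Gamma$ is cyclic and all poles are simple, suppose also that $d(\chi)>\max_i a_i$. Then $\chia$ can be realized in every connected component of $\hm$.
\end{thm}

\section{Surgeries on translation surfaces}\label{sec:surg}

\subsection{Movement of zeros} We recall the Schiffer variation, see \cite{CDF} and \cite[\S3.3]{CF25}. Saddle connections may end at any point of $Z$, including marked points.

\begin{lem}\label{lem:move}
Let $v\in\C^*$, and suppose that no saddle connection leaving $z_i$ has holonomy $tv$ with $0<t\le1$. Then there is a path in the leaf that adds $v$ to the periods of paths from the other zeros to $z_i$, and does not change the periods between the other zeros.
\end{lem}

\begin{proof}
The $\ell_i$ segments of holonomy $v$ leaving $z_i$ are embedded, meet only at $z_i$, and contain no other zero. Slit along them and glue each side to the facing side of the neighboring slit. The far endpoints merge into a zero of order $a_i$, which we call $z_i$, and the old zero splits into regular points. The periods change as stated. Performing the surgery with $tv$ for $0\le t\le1$ gives the path.
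\end{proof}

\noindent We call this \textit{moving $z_i$ by $v$}. It is possible for all small $v$.

\subsection{Movement of branch values} Now let $\Gamma$ be discrete.

\begin{lem}\label{lem:disc}
Let $U\subset E$ be an open topological disc. Suppose that $z_i$ is the only zero in some component of $f^{-1}(U)$. Then $z_i$ can be moved within the leaf so as to lie over any point of $U$, without changing the surface outside that component.
\end{lem}

\begin{proof}
The component is a disc branched only at $z_i$, and it contains no saddle connection. Join $f(z_i)$ to the target by a polygonal path in $U$, and apply Lemma \ref{lem:move} along each edge.
\end{proof}

\noindent Applying the lemma to small discs, we can move a branch value with a single zero above it along any path that avoids the other branch values. The covering is then transported by an isotopy of $E$, and its monodromy changes by the usual braid action.

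\smallskip

\noindent To check the hypothesis of Lemma \ref{lem:disc} we use sheets. Join a base point of $U$ to the branch values in $U$ by disjoint arcs. For a zero $z_j$ over $U$, let $T_j$ be the set of the $\ell_j$ sheets whose lift of the corresponding arc ends at $z_j$. The monodromy around a branch value permutes cyclically each $T_j$ above it and fixes all other sheets. The components of $f^{-1}(U)$ correspond to the orbits of these monodromies. Hence the sheets of a component that contains zeros form the union of their sets $T_j$, and \textit{$z_i$ is alone in its component if and only if $T_i$ is disjoint from the other $T_j$}.

\section{Non-cyclic representations of infinite degree}\label{sec:noncyclic}

\subsection{Non-discrete representations} In this case a single direction is enough.

\begin{prop}\label{prop:dense}
If $\Gamma$ is not discrete, then every leaf is full.
\end{prop}

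\begin{proof}
Let $\mathcal P\subset\C^{n-1}$ be the set of vectors whose class is a position on the leaf. It is invariant under $\Gamma^{n-1}$, and it is open because small movements are always possible. It is therefore invariant under $\overline\Gamma{}^{\,n-1}$. Indeed, given $w\in\mathcal P$ and $v\in\overline\Gamma{}^{\,n-1}$, choose $v'\in\Gamma^{n-1}$ so close to $v$ that $w+v-v'\in\mathcal P$; then $w+v\in\mathcal P$.

The group $\overline\Gamma$ contains a real line $\R v_0$, so it suffices to prescribe the position modulo this line. Only countably many directions contain a saddle connection. Choose another one, transverse to $v_0$. By Lemma \ref{lem:move} we can move $z_2$ by any vector in this direction, and so give it any position modulo $\R v_0$. Repeat for $z_3,\dots,z_n$, choosing a new direction each time.
\end{proof}

\subsection{Lattice representations with poles} We use the trajectory structure of meromorphic differentials, see \cite[\S11]{St} and \cite[\S3]{Bo}. If $\omega$ has a pole and no horizontal saddle connection, then the horizontal separatrices cut $X\setminus P$ into finitely many half-planes and infinite strips. Each boundary line of these pieces contains exactly one zero.

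\begin{lem}\label{lem:cone}
If $\omega$ has a pole, then some non-empty open interval of directions contains no saddle connection.
\end{lem}

\begin{proof}
After a rotation there is no horizontal saddle connection. For each strip, let $v_k$ be the vector from the zero on its lower boundary to the zero on its upper boundary. Let $\theta\in(0,\pi)$ be smaller than every $\arg v_k$, and follow a ray of direction $\theta$ from a zero. Whenever it meets a boundary line, record its signed distance from the zero on that line. This number starts at $0$ and is unchanged in passing to the adjacent piece. On crossing the $k$-th strip it increases by $\Im v_k\cot\theta-\Re v_k>0$. If the ray enters a half-plane, it stays there. Thus it never meets a zero again.
\end{proof}

\begin{prop}\label{prop:lattice}
If $r\ge1$ and $\Gamma$ is a lattice, then every leaf is full.
\end{prop}

\begin{proof}
An open cone in $\C$ contains arbitrarily large discs, so it meets every coset of $\Gamma$. By Lemmas \ref{lem:cone} and \ref{lem:move}, we can move $z_2$ by a vector in any prescribed coset. Do the same for $z_3,\dots,z_n$ in turn.
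\end{proof}

\section{Cyclic representations of infinite degree}\label{sec:cyclic}

\noindent The aim of this section is the following

\begin{prop}\label{prop:cyclic}
If $\Gamma$ is infinite cyclic and some pole is not simple, then every leaf is full.
\end{prop}

\noindent Here the cone of Lemma \ref{lem:cone} need not meet every coset of $\Gamma$, and we work with the monodromy instead. The induction requires us to allow disconnected coverings.

\subsection{Monodromy data}\label{ssec:data} A \textit{cycle pair} on a set $\Omega$ is a pair $(\sigma,T)$, where $T\subset\Omega$ is finite and non-empty, and $\sigma$ permutes $T$ cyclically and fixes all other points. A permutation $\tau$ acts on cycle pairs by $\tau\cdot(\sigma,T)=(\tau\sigma\tau^{-1},\tau T)$.

\begin{defn}
A \textit{datum} consists of a set $\Omega$, a permutation $\alpha$ of $\Omega$, and cycle pairs $C_j=(\sigma_j,T_j)$ for $1\le j\le n$, such that every orbit of $G=\langle\alpha,\sigma_1,\dots,\sigma_n\rangle$ is infinite and contains some $T_j$. The pairs carry distinct labels, and $\sum_j|T_j|=M$. We put $\alpha_0=\alpha$ and $\alpha_i=\sigma_i\cdots\sigma_1\alpha$.
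\end{defn}

\noindent For $1\le i<n$ we have two invertible moves, in which each label follows its pair:
\begin{align*}
\mH_i&\colon\ (C_i,C_{i+1})\longmapsto(\sigma_i^{-1}\cdot C_{i+1},\,C_i),\\
\mR_i&\colon\ C_j\longmapsto\alpha_i\cdot C_j\quad\text{for all } j>i .
\end{align*}
Everything not displayed is unchanged. Two data are \textit{equivalent} if they differ by a sequence of these moves and their inverses. The moves preserve $\alpha$, $G$ and the orbit in which each labeled set lies. The following facts are immediate.
\begin{itemize}
\item[(a)] $\mH_i^{\pm1}$ preserves $T_i\cup T_{i+1}$ and leaves one of the two pairs unchanged.
\item[(b)] Any pair $(\sigma,T)$ can be carried unchanged to any place in the list. The pairs that it passes are acted on by $\sigma^{\pm1}$.
\item[(c)] $\mH_i^{2}$ acts on both $C_i$ and $C_{i+1}$ by $(\sigma_{i+1}\sigma_i)^{-1}$.
\end{itemize}

\noindent Every cycle of $\alpha_i$ meets some $T_j$, for otherwise it would be a $G$-orbit containing none of them. Hence $\alpha_i$ has at most $M$ cycles, and every $G$-orbit contains an infinite one. We call infinite cycles \textit{lines}. Multiplying by a transposition does not change the number of lines of a permutation. So all the $\alpha_i$ have the same number $\lambda\le M$ of lines, and equivalent data have the same $\lambda$.

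\begin{defn}
A datum is \textit{linked at $i$}, where $1\le i<n$, if some line of $\alpha_i$ meets both $T_1\cup\dots\cup T_i$ and $T_{i+1}\cup\dots\cup T_n$.
\end{defn}

\subsection{Finding a linked datum} Geometrically, a linked datum corresponds to an infinite horizontal strip between two distinct zeros. We show that one can always be produced.

\begin{lem}\label{lem:link}
If some $G$-orbit $O$ contains at least two of the labeled sets, then some equivalent datum is linked.
\end{lem}

\begin{proof}
Suppose that no datum in the equivalence class is linked. Fix a line $L\subset O$ of $\alpha$, ordered by $\alpha$. For a datum in the class, let $k$ be the least index such that $T_k$ meets $L$, and call the label of $C_k$ the \textit{owner}.

The owner has a second description. Let $x$ be the last point of $T_k$ on $L$. Since $\alpha_{k-1}=\alpha$ on $L$, the half-line $\{\alpha^hx: h\ge0\}$ lies in a line of $\alpha_k$. That line meets $T_k$, so it misses $T_j$ for all $j>k$. Hence $x$ is the last point of $L$ in $T_1\cup\dots\cup T_n$, and the owner is the only label whose set contains $x$.

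\smallskip

\textit{Step 1. The owner is the same for all data in the class, and no other labeled set ever meets $L$.} By (a) and the second description, $\mH_i^{\pm1}$ preserves the owner. If $k\le i$, then $\mR_i^{\pm1}$ does not change $C_1,\dots,C_k$. If $k>i$, then $L$ is a cycle of $\alpha_i$, so $\mR_i^{\pm1}$ does not change which sets meet $L$. Thus the owner is constant. Any set that meets $L$ can be carried to the first place by (b), so its label is the owner.

\smallskip

From now on $(\sigma,T)$ denotes the pair of the owner in the datum under consideration.

\smallskip

\textit{Step 2. In every datum of the class, $T$ is disjoint from the other labeled sets.} Suppose that $T$ meets $T'$, where $(\sigma',T')$ is another pair. By (b) we can make these two pairs adjacent without changing either. Let $\rho$ be the product, $\sigma\sigma'$ or $\sigma'\sigma$, that occurs in (c). It preserves $T\cup T'$. On a cycle of $\rho$ in $T\cup T'$ that misses $T'$, the permutation $\rho$ agrees with $\sigma$. Such a cycle would be all of $T$, which does meet $T'$. Hence every cycle of $\rho$ in $T\cup T'$ meets $T'$. It follows that $\rho^hT'$ contains a point of $T\cap L$ for some $h$. By (c), this contradicts Step 1.

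\smallskip

\textit{Step 3. The contradiction.} Consider the union of the cycles of $\alpha$ that meet $T$. If no other labeled set met it, this union would be $G$-invariant and hence equal to $O$. But $O$ contains a second labeled set. So some cycle of $\alpha$ meets both $T$ and the set $T'$ of another pair $(\sigma',T')$. Carry this pair to the first place. By (b) and Step 2 neither $T$ nor $T'$ changes, and now $\alpha_1=\sigma'\alpha$.

Choose $u\in T'$ and $v\in T$ with $v=\alpha^hu$ and $|h|$ minimal. If $h>0$, then $\alpha_1^hu=v$. If $h<0$, then $\alpha_1^{-h}v=\sigma'u\in T'$. In both cases a power of $\alpha_1$ takes a point of $T$ into $T'$. The same power of $\mR_1$ produces a datum that contradicts Step 2.
\end{proof}

\subsection{Separating the zeros} Twisting a linked datum many times breaks a line into two in the limit. This drives the induction.

\begin{lem}\label{lem:separate}
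Every datum is equivalent to one whose sets $T_1,\dots,T_n$ are pairwise disjoint.
\end{lem}

\begin{proof}
We argue by downward induction on $\lambda\le M$, and assume the lemma for all data with more lines. If the sets lie in distinct orbits, there is nothing to prove. Otherwise, by Lemma \ref{lem:link}, we may assume that the datum is linked at some $i$. Put $\beta=\alpha_i$.

\smallskip

\textit{The limit datum.} Let $\Omega^0$ be the union of the finite cycles of $\beta$; it is a finite set. Let $\Omega^-$ be the union of the lines of $\beta$ that meet $T_1\cup\dots\cup T_i$, and $\Omega^+$ the union of those that meet $T_{i+1}\cup\dots\cup T_n$. Form the abstract disjoint union
\[
\Omega'=\Omega^0\sqcup\Omega^-\sqcup\Omega^+,
\]
and let $\beta'$ act as $\beta$ on each part. Define $(\sigma_j',T_j')$ by copying $(\sigma_j,T_j)$ to $\Omega^0\sqcup\Omega^-$ if $j\le i$, and to $\Omega^0\sqcup\Omega^+$ if $j>i$. Put $\alpha'=(\sigma_i'\cdots\sigma_1')^{-1}\beta'$.

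Every cycle of $\beta'$ meets some $T_j'$. A finite orbit in $\Omega'$ would lie in $\Omega^0$, and it would also be a finite $G$-orbit in $\Omega$. So we have defined a datum. Every line of $\beta$ appears in $\Omega'$, and at least one appears twice, so the new datum has more than $\lambda$ lines. By induction, some sequence $\mathsf S$ of moves makes its sets pairwise disjoint.

The effect of $\mathsf S$ on any datum is to replace each $T_j$ by $w_jT_j$ and to reorder the list. Here $w_j$ is a word in $\alpha_i,\sigma_1,\dots,\sigma_n$ that depends only on $\mathsf S$. Let $h$ bound the lengths of these words. Let $K\subset\Omega'$ be the finite set of points reached from $T_1'\cup\dots\cup T_n'$ by words of length at most $h$.

\smallskip

\textit{Comparison with a twisted datum.} Let $k$ be a multiple of the order of $\beta$ on $\Omega^0$. Apply $\mR_i^k$ to the original datum, and denote the resulting pairs by $(\sigma_j'',T_j'')$. This does not change $\alpha_i=\beta$. Define $\phi\colon\Omega'\to\Omega$ to be the inclusion on $\Omega^0$ and on $\Omega^-$, and to be $\beta^k$ on $\Omega^+$. For $k$ large, $\phi$ is injective on $K$.

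By construction $\phi\beta'=\beta\phi$ and $\phi(T_j')=T_j''$, and $\phi\sigma_j'=\sigma_j''\phi$ on $T_j'$. The last identity also holds at every $x\in K\setminus T_j'$. Indeed, injectivity gives $\phi(x)\notin T_j''$, so both sides equal $\phi(x)$. The same applies to the inverses of the $\sigma'_j$. Induction on word length now gives $\phi(w_jT_j')=w_jT_j''$ for all $j$. The sets $w_jT_j'$ are disjoint and lie in $K$, so the sets $w_jT_j''$ are disjoint too. Thus $\mR_i^k$ followed by $\mathsf S$ separates the original datum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cyclic}]
Normalize $\Gamma=\Z$. After small movements, the points $y_j=f(z_j)$ lie at distinct heights on the cylinder $E=\C/\Z$. Number them by increasing height and choose a base point below them. Let $\Omega$ be its fibre and let $\alpha$ be the monodromy around the horizontal circle through it. Join the base point to the $y_j$ by a standard system of disjoint arcs, so that the local monodromies $\sigma_j$ make $\alpha_i$ the monodromy of a circle separating $y_1,\dots,y_i$ from $y_{i+1},\dots,y_n$. With the sets $T_j$ of \S\ref{sec:surg} this is a datum, because $X$ is connected and $f$ has infinite degree.

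The move $\mH_i$ is the effect of a half twist exchanging $y_i$ and $y_{i+1}$. The move $\mR_i$ is the effect of carrying $y_{i+1},\dots,y_n$ once around the cylinder. Both are achieved by paths in the leaf. By Lemma \ref{lem:separate} we may therefore assume that the $T_j$ are disjoint. Given any $n$ target points in $E$, choose an open disc $U$ containing them and the arcs. Each zero is alone in its component of $f^{-1}(U)$, and Lemma \ref{lem:disc} moves it over its target.
\end{proof}

\section{Discrete representations of finite degree}\label{sec:finite}

\noindent In this section $\chia$ is of type (i) or (ii), and $d=d(\chi)$. We move one zero at a time.

\begin{prop}\label{prop:finite}
Fix $i$ and put $s=M-\ell_i$. If $d\ge2\ell_is$, then $z_i$ can be moved within the leaf so as to lie over any point of $E$, while each of the other zeros stays over the same point.
\end{prop}

\noindent Let $B=f(Z\setminus\{z_i\})$. After a small movement, $f(z_i)\notin B$. Every target outside $B$ can then be reached along a path in $E\setminus B$, so only targets in $B$ are in question. Let $\overline E$ be $E$ in type (i) and $\PP$ in type (ii), and put $A=\overline E\setminus E$. Then $|A|$ is the Euler characteristic of $\overline E$.

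\subsection{A complete family}\label{ssec:family} The coverings obtained by moving $f(z_i)$ in $E\setminus B$ form a family over a connected finite cover of $E\setminus B$. To see this, project the space of pairs of distinct points of $E\setminus B$ to the first point. Since $\pi_1(E\setminus B)$ is free, the fundamental group of this space is a semidirect product $\Phi\rtimes\pi_1(E\setminus B)$, where $\Phi$ is the group of the fibre. The covering $f$ corresponds to a subgroup of finite index in $\Phi$. It is normalized by a subgroup of finite index in $\pi_1(E\setminus B)$, and the product of the two subgroups defines the family. After a further finite cover, each zero can be followed throughout the family.

\smallskip

\noindent Complete the base to a smooth projective curve $W$. The image of $z_i$ defines a map $t\colon W\to\overline E$, of degree $N$ say. We write $e_w$ for its ramification index at $w$, and $X_u$ for the surface at a point $u\in t^{-1}(E\setminus B)$. Each $X_u$ is obtained from $X$ by moving $z_i$ alone.

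\smallskip

\noindent In $W\times\overline E$, the graph of $t$ meets the constant section $W\times\{y\}$ with multiplicity $e_w$ at each point $(w,y)$ with $t(w)=y$. For all $y\in A\cup B$, separate the two curves at these points by $e_w$ successive blow-ups, as in the construction of admissible covers \cite{HM}. Let $\mathcal Y$ be the resulting surface, and let $\Delta$ and $C_y$ be the strict transforms of the graph and of the constant sections. Let $G_w$ be the sum of the total transforms of the $e_w$ exceptional curves over $w$. The total transforms of the graph and of $W\times\{y\}$ are $\Delta+\sum_wG_w$ and $C_y+\sum_{t(w)=y}G_w$. We have
\[
G_w^2=-e_w,\qquad G_w\cdot\Delta=G_w\cdot C_{t(w)}=e_w .
\]
The graph has self-intersection $N|A|$ in $W\times\overline E$, and $\sum_{t(w)=y}e_w=N$ for each $y$. Therefore
\begin{equation}\label{eq:squares}
\Delta^2=-N|B|,\qquad C_y^2=-N .
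\end{equation}

\noindent We make one more base change. Near $w$, choose coordinates $u$ on $W$ and $x$ on $\overline E$ with $t=u^{e_w}$. The sections $\Delta$ and $C_y$ meet only two components of the fibre of $\mathcal Y$ over $w$. One is the strict transform of $\{w\}\times\overline E$, given by $u=0$ in the coordinates $(u,x)$. The other is the last exceptional curve, given by $u=0$ in the coordinates $(u,x/u^{e_w})$. A base change of order $k$ at $w$ raises the monodromy of the family around each of them to the $k$-th power. Replace $W$ by a connected finite cover with ramification indices divisible by $d!$ over all these points $w$, and redo the construction, keeping the notation. Then \textit{both monodromies are trivial}.

\smallskip

\noindent The family extends to a normal projective surface that is finite over $\mathcal Y$. Resolving its singularities gives a smooth projective surface $\mathcal X$ and a morphism $F\colon\mathcal X\to\mathcal Y$ of degree $d$. By the last base change, $F$ has the local form $(u,\xi)\mapsto(u,\xi^k)$ near the preimages of $\Delta$ and of the $C_y$. Thus the zeros $z_j$ trace out disjoint sections $\zeta_j$ of $\mathcal X\to W$. We have $F_*\zeta_i=\Delta$, and $F_*\zeta_j=C_{f(z_j)}$ for $j\ne i$. Moreover $F^*F_*\zeta_j$ is the sum of $\ell_j\zeta_j$ and of curves disjoint from $\zeta_j$. The projection formula gives $\ell_j\zeta_j^2=(F_*\zeta_j)^2$, and so by \eqref{eq:squares}
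\begin{equation}\label{eq:zeta}
\Big(\sum_j\ell_j\zeta_j\Big)^2=-N\big(\ell_i|B|+s\big).
\end{equation}

\subsection{Collisions}\label{ssec:collisions} Let $t(w)=y\in B$. Choose a small disc $U\subset E$ around $y$, and a disc $U'\subset W$ around $w$ with $t(U')$ relatively compact in $U$. Fix $u\in U'\setminus\{w\}$. Consider the connected components $K$ of the preimage of $U'\times U$ in $\mathcal X$.

\smallskip

\noindent Remove from $U'\times U$ the graph of $t$, the section at $y$ and the fibre over $w$. The fundamental group of what remains is generated by loops in $\{u\}\times U$, together with one loop around $w$ at a fixed point near $\partial U$. This last loop has trivial monodromy. Hence the components $K$ correspond bijectively to the components of the preimage of $U$ in $X_u$.

\smallskip

\noindent Let $d_K$ be the number of sheets of $K$, and let $m_K$ be the sum of the $\ell_j$ over the zeros in $K$. Let $Y_K$ be the part of the divisor $F^*G_w$ lying in $K$. The $Y_K$ have disjoint supports, and $F_*Y_K=d_KG_w$. By the projection formula,
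\begin{equation}\label{eq:local}
Y_K^2=-e_wd_K,\qquad Y_K\cdot\sum_j\ell_j\zeta_j=e_wm_K .
\end{equation}
By \S\ref{sec:surg}, if $K$ contains a zero then its sheets are the union of the corresponding sets $T_j$. So $m_K\ge d_K$, with strict inequality when $K$ contains more than one zero. Put
\[
\kappa_w=\sum_K\frac{m_K\,(m_K-d_K)}{d_K}.
\]
Every term is non-negative, and \textit{$\kappa_w>1$ unless $z_i$ is alone in its component}.

\begin{lem}\label{lem:hodge}
We have $\displaystyle\sum_{t(w)\in B}e_w\kappa_w\le\frac{2\ell_is}{d}\,N$.
\end{lem}

\begin{proof}
Consider the $\mathbb Q$-divisor
\[
V=\sum_j\ell_j\zeta_j+\sum_{t(w)\in B}\ \sum_K\frac{m_K}{d_K}\,Y_K .
\]
For $w$ over $y$, the sum $\sum_Km_K$ equals $\ell_i$ plus the sum of the $\ell_j$ with $j\ne i$ and $f(z_j)=y$. So the right side of \eqref{eq:zeta} is $-\sum_w\sum_Ke_wm_K$. Using \eqref{eq:local} we obtain
\begin{equation}\label{eq:V}
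V^2=\sum_{t(w)\in B}\ \sum_Ke_w\Big(-m_K+\frac{2m_K^2}{d_K}-\frac{m_K^2}{d_K}\Big)=\sum_{t(w)\in B}e_w\kappa_w .
\end{equation}
On $\mathcal Y$, let $C$ be a general constant section and put $\Delta'=\Delta+\sum_{t(w)\in B}G_w$. Both are orthogonal to $G_w$ whenever $t(w)\in B$, and for $y\in B$ we have
\[
\Delta'^2=\Delta'\cdot\Delta=C^2=C\cdot C_y=0,\qquad \Delta'\cdot C=\Delta'\cdot C_y=C\cdot\Delta=N .
\]
Put $V_0=\frac1dF^*(\ell_i\Delta'+sC)$. The projection formula gives
\[
V\cdot V_0=V_0^2=\frac{2\ell_is}{d}\,N .
\]
Both $V$ and $V_0$ have degree $\ell_i+s$ on a fibre of $\mathcal X\to W$. So $V-V_0$ is orthogonal to the fibre class, which is numerically non-zero and has square zero. The intersection form of $\mathcal X$ has exactly one positive direction, by the Hodge index theorem \cite[Theorem V.1.9]{Har}. Hence $(V-V_0)^2\le0$, that is, $V^2\le 2\ell_isN/d$. Now apply \eqref{eq:V}.
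\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Let $y\in B$. Since $d\ge2\ell_is$, Lemma \ref{lem:hodge} gives
\[
\sum_{t(w)=y}e_w\kappa_w\le N=\sum_{t(w)=y}e_w .
\]
So $\kappa_w\le1$ for some $w$ over $y$. On the nearby surface $X_u$, the zero $z_i$ is alone in its component of the preimage of $U$. Lemma \ref{lem:disc} moves it over $y$.
\end{proof}

\section{Realization in strata and the Hurwitz problem}\label{sec:proofs}

\subsection{Proofs of the main theorems} We can now assemble the cases.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:push} it suffices to show that the leaf is full. Suppose that $d(\chi)=\infty$. A holomorphic differential with discrete period group has a lattice of periods, and so has finite degree. Hence $\Gamma$ is non-discrete, or it is a lattice and $r\ge1$, or it is infinite cyclic and some pole is not simple. These cases are Propositions \ref{prop:dense}, \ref{prop:lattice} and \ref{prop:cyclic}.

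Suppose that $d(\chi)$ is finite. In type (iii) we would have
\[
d(\chi)=\sum_ia_i-2g+2-r\le M-n+1<D(\mu),
\]
so $\chi$ is of type (i) or (ii). Keep a zero of largest order fixed. Every other zero has $\ell_i\le\ell\le M/2$, and hence $2\ell_i(M-\ell_i)\le D(\mu)\le d(\chi)$. By Proposition \ref{prop:finite} we can move these zeros, one after another, over arbitrary points of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The condition is necessary, since a simple pole has non-zero residue. Conversely, in all three cases $\chia\ne0$ and $d(\chi)\ge D(\mu)\ge M>\max_ia_i$. By Theorem \ref{thm:abs}, the given component contains a surface that realizes $\chia$. Its leaf stays in that component, and by Theorem \ref{thm:A} it contains a surface that realizes $\chi$.
\end{proof}

\noindent The last proof is the standard dictionary with branched covers, which was used for absolute periods in \cite[\S1.3]{CFG}.

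\begin{proof}[Proof of Theorem \ref{thm:C}]
In type (ii) normalize $c=1$. A meromorphic function $f$ is a $k$-th power exactly when the periods of $df/(2\pi{\rm i}f)$ lie in $k\Z$. So if $\chi$ is realized, the map $f$ of \S\ref{ssec:discrete} is a cover as required.

Conversely, take such a cover. Compose it with an orientation-preserving homeomorphism of the sphere, so that the partitions of the poles lie over $\infty$, or over $0$ and $\infty$, and the other branch values have the position prescribed by $\chi$. Pull back the complex structure. Put $\omega=df$ in type (iii) and $\omega=df/(2\pi{\rm i}f)$ in type (ii), and choose the marked points among the unramified points of the appropriate fibres. By Lemma \ref{lem:push}, it remains to find a marking with absolute periods $\chia$. In type (iii) any marking compatible with the datum will do.

In type (ii) we must compare two surjections $\HH_1(S\setminus P,\Z)\to\Z$ that agree on every $\gamma_j$. If $g=0$ they coincide. Otherwise, let $k$ be the greatest common divisor of the $\chi(\gamma_j)$. Both maps induce surjections $\HH_1(S,\Z)\to\Z/k\Z$, and $\mathrm{Sp}(2g,\Z)$ acts transitively on these. After changing the marking, the two maps therefore differ by a homomorphism $\HH_1(S,\Z)\to k\Z$. Pushing $q_j$ around a loop $\eta$ changes the period of a class $\delta$ by $\pm(\delta\cdot\eta)\chi(\gamma_j)$, and such changes generate all these homomorphisms. The homeomorphisms used can be taken to fix $Z$ and $P$ pointwise, so the position is unaffected.

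Finally, given any branch datum that satisfies the Riemann--Hurwitz formula, declare one partition to be $(b_j-1)_j$. Turn each other partition into a congruence class of zeros, with one zero for each entry larger than one. If necessary, add marked points in classes of their own. This defines a signature and a representation of type (iii) with the given datum.
\end{proof}

\begin{rmk}
A recent preprint of Song--Wen--Zhang \cite[Theorem 1.1]{SWZ} shows that every branch datum of prime degree satisfying the Riemann--Hurwitz formula is realizable. Granting this, when $d(\chi)$ is prime the criterion of Theorem \ref{thm:C} reduces to $d(\chi)\ge{\rm m}(\chi)$. Indeed, a cover of prime degree $d$ that is a proper power is $x\mapsto x^d$. This forces $g=0$ and $\chi(\gamma_j)=\pm dc$ for all $j$, contrary to $\Gamma=c\Z$. We do not use this result elsewhere.
\end{rmk}

\subsection{Two examples} The first example shows that the holomorphic criterion does not carry over to meromorphic differentials of small degree.

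\begin{ex}\label{ex:hurwitz}
In $\mathcal H_0(1,1;-1,-1,-1,-1)$, let $\chi$ take integer values, with periods $2,2,-3,-1$ around the poles. Then $d(\chi)={\rm m}(\chi)=4$, and $\chia$ is realizable by Theorem \ref{thm:abs}. The branch datum is $(2,2),(2,2),(3,1)$, a classical exception \cite{EKS}: two double transpositions in $\mathfrak S_4$ lie in the Klein four-group, so their product is not a $3$-cycle. Hence $\chi$ is not realizable.
\end{ex}

\noindent The second shows that realization on a given leaf is strictly stronger than realization in a component.

\begin{ex}\label{ex:leaf}
Let $k\ge4$ be even. Take $Y\in\mathcal H_2(2)$ with a lattice of periods and degree $k+2$, which exists by \cite{BJJP,LF22}. Let $X\to Y$ be a triple cover, totally ramified over the zero and simply branched over $k$ other points. Because of the total ramification, $X$ has the same period lattice as $Y$. It lies in the stratum of signature $(8,1,\dots,1)$ with $k$ simple zeros, and $d=3k+6\ge 2k+9=M$. By \cite{CF25,LF25}, this stratum contains a surface with the same absolute periods and all zeros congruent.

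No such surface lies on the leaf of $X$. Indeed, a movement of the zero of order $8$ is the pull-back of a movement of the zero of $Y$, and a movement of a simple zero slides one branch point on $Y$. Two branch points cannot meet unless the zeros above them do, since any two non-trivial cycles in $\mathfrak S_3$ share a sheet. So every surface on the leaf is a triple cover of the same kind. If all its zeros were congruent, one fibre of $Y\to E$ would contain a point of local degree $3$ and $k$ further points. This is impossible in degree $k+2$.

For these strata, the smallest degree from which on all leaves are full therefore lies between $3k+7$ and $D(\mu)=8k+28$.
\end{ex}

\end{document}
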